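\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\def\al{\alpha}
\def\gam{\gamma}
\def\Lam{\Lambda}
\def\R{\mathbb R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cB{\mathcal B}
\def\XX{\mathbb X}
\def\YY{\mathbb Y}
\def\pv{\mathrm{p.v.}\!}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Euler alignment with vacuum]{Global regularity for the one-dimensional Euler alignment system with vacuum via parabolic integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-dimensional Euler alignment system with kernel $|x|^{-1-\al}$, $0<\al<2$, has global solutions that stay classical inside the flock, for large data of finite mass with an arbitrary vacuum set. If the density vanishes like the distance to the power $\al/2$, the solution is smooth up to the free boundary, and we give a necessary and sufficient condition for flocking. The regularity comes from a Krylov--Safonov estimate for a parabolic integro-differential equation solved by the derivative of the flow map.
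\end{abstract}

\maketitle

\section{Introduction}

We pursue two aims. One is to describe the nonlocal parabolic equation behind a one-dimensional flock with strongly singular alignment, accurately enough that its ellipticity can be followed up to the vacuum boundary. The other is to use this description to remove the no-vacuum hypothesis from the global regularity theory. The system is
\begin{equation}\label{EA}
\partial_t\rho+\partial_x(\rho u)=0,\qquad
\partial_tu+u\partial_xu=\al\,\pv\int_\R\frac{u(x')-u(x)}{|x-x'|^{1+\al}}\rho(x')\,dx',
\end{equation}
with $0<\al<2$. Smooth periodic data with $\min\rho_0>0$ give global smooth solutions \cite{DKRT,ST}. However, a density of finite mass on the line has no positive lower bound, and a single point of vacuum can produce a singularity \cite{AC}. To our knowledge, it has been open whether flocks of finite mass have a global regular evolution for large data. We show that they do, and that singularities never enter the flock.

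Our standing assumption is that, for some nonempty open set $\Omega\subset\R$,
\begin{equation}\label{data}
\rho_0\in L^1\cap L^\infty(\R),\quad u_0\in L^\infty(\Omega),\quad \rho_0,u_0\in C^\infty(\Omega),\quad
\rho_0>0\text{ in }\Omega,\quad\rho_0=0\text{ off }\Omega.
\end{equation}
Nothing further is required at $\partial\Omega$ or at infinity.

\begin{definition}\label{def:sol}
A regular solution of \eqref{EA} is given by a flow $\Phi:\Omega\times[0,\infty)\to\R$ with the following properties.
\begin{enumerate}[(i)]
\item The derivatives $\partial_x^j\partial_t^l\Phi$ are continuous for $j\ge0$ and $l\le2$. The map $\Phi(\cdot,t)$ is increasing on $\Omega$, $\partial_x\Phi>0$, and $\partial_t\Phi$ is bounded. At $t=0$, $\Phi=x$ and $\partial_t\Phi=u_0$.
\item Set $\rho\circ\Phi=\rho_0/\partial_x\Phi$, $u\circ\Phi=\partial_t\Phi$, and $\rho=0$ off $\Phi(\Omega,t)$. Then \eqref{EA} holds pointwise in $\Phi(\Omega,t)$.
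\item The momentum equation holds across the vacuum: for all $T>0$ and $\zeta\in C^1_b(\R\times[0,T])$,
\[
\int\rho u\zeta\,\Big|_0^T=\int_0^T\!\!\int\rho u(\zeta_t+u\zeta_x)
-\frac\al2\int_0^T\!\!\int_{\R^2}\frac{(u(x)-u(x'))(\zeta(x)-\zeta(x'))}{|x-x'|^{1+\al}}\rho(x)\rho(x'),
\]
with absolutely convergent integrals.
\end{enumerate}
\end{definition}

We follow the strategy that Abedin and Schwab \cite{AS} used for Hele-Shaw flow. The free boundary problem is rewritten as a scalar nonlocal equation with a comparison property, the ellipticity of that equation is identified, and a Krylov--Safonov estimate is applied to the derivative of the solution. To set this up, let
\[
s=\frac\al2,\qquad I=[-1,1],\qquad w(y)=\frac{\sin\pi s}{\pi\al}(1-y^2)_+^s,\qquad d\mu=w\,dy.
\]
After normalizing the mass, we write $\rho(\cdot,t)$ as the push-forward of $\mu$ by an increasing map $X(\cdot,t)$. If $X$ is smooth, the momentum equation integrates once in time to
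\begin{equation}\label{Xeq}
\partial_tX=\psi(y)+H(X),\qquad H(X,y)=\pv\int_I\frac{\sgn(y-z)}{|X(y)-X(z)|^\al}\,d\mu(z),
\end{equation}
where $\psi$ is fixed by the data. We compare $H$ with the linear operator
\[
Lg(y)=\al\,\pv\int_I\frac{Q_g(y,z)-g(y)}{|y-z|^{1+\al}}\,d\mu(z),\qquad Q_g(y,z)=\int_0^1g(y+\tau(z-y))\,d\tau .
\]
The relevant distance is $d(y,z)=|\arccos y-\arccos z|$, and $B_r(y)\subset I$ denotes a closed ball for $d$. Our first theorem describes the ellipticity of $H$.

\begin{theorem}\label{thm:structure}
Let $X\in C^3(I)$ with $g=X'>0$, and put $p=g^{-1-\al}$ and $a=(1+\al)p$.
\begin{enumerate}[(i)]
\item We have $\partial_yH(X)=N(g)$, where
\begin{equation}\label{N}
N(g)(y)=g(y)^{-\al}\left(1+\al\,\pv\int_I\frac{1-(g(y)/Q_g(y,z))^{1+\al}}{|y-z|^{1+\al}}\,d\mu(z)\right).
\end{equation}
\item We have $-gLp\le N(g)-g^{-\al}\le aLg$.
\item There is a kernel $k\ge0$ such that $Lf(y)=\int_If(z)k(y,z)\,dz$ whenever $f\in C^2(I)$ has a local minimum $f(y)=0$. If $0<r\le1$, $B=B_r(y_0)$, and $B'$ is the middle third of the interval $B$, then
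\begin{equation}\label{kernel}
k\ge\frac{c}{r^\al|B|}\ \text{ on }B\times B',\qquad \int_{I\setminus B}k(y_0,z)\,dz\le\frac C{r^\al},
\end{equation}
with $c,C>0$ depending only on $\al$.
\end{enumerate}
\end{theorem}

This structure leads to our main result.

\begin{theorem}\label{thm:main}
Let $0<\al<2$ and assume \eqref{data}.
\begin{enumerate}[(i)]
\item There is a global regular solution. It satisfies $|u|\le\norm{u_0}_\infty$. For each compact $K\subset\Omega$ there are $c,C>0$ such that $c/(1+t)\le\rho\le C$ on $\Phi(K,t)$ for all $t\ge0$.
\item If $\Omega$ is an interval, bounded or not, the regular solution is unique.
\item If $\Omega$ is bounded, with any number of components, exactly one regular solution satisfies for all $t$ the virial identity
\begin{equation}\label{virial}
\int(\partial_t\Phi-u_0)\Phi\rho_0=\int_{x'<x}\Big(\frac{1}{(\Phi(x)-\Phi(x'))^{\al}}-\frac1{(x-x')^{\al}}\Big)(\Phi(x)-\Phi(x'))\rho_0(x)\rho_0(x').
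\end{equation}
\end{enumerate}
\end{theorem}

When the density vanishes at the rate $\al/2$, the regularity extends to the free boundary.

\begin{theorem}\label{thm:boundary}
Let $\Omega=(x_-,x_+)$ be bounded and $\rho_0=h_0(x)\big((x-x_-)(x_+-x)\big)^{s}$, where $h_0,u_0\in C^\infty(\overline\Omega)$ and $\min h_0>0$.
\begin{enumerate}[(i)]
\item The flow belongs to $C^\infty(\overline\Omega\times[0,\infty))$, and $\partial_x\Phi>0$ there. The free boundaries $\Phi(x_\pm,t)$ are real analytic for $t>0$.
\item Let $\bar u=\int\rho_0u_0/\int\rho_0$, $m(x)=\min\{\int_{x_-}^x\rho_0,\int_x^{x_+}\rho_0\}$, and
\[
\Psi(x)=\int_{x_-}^x(u_0-\bar u)\rho_0+\int_{x_-}^x\int_x^{x_+}\frac{\rho_0(z)\rho_0(z')}{(z'-z)^\al}\,dz'dz .
\]
The diameter of the flock stays bounded if and only if $\inf_\Omega\Psi/m>0$. In that case $\Phi-\bar ut$ converges to a smooth diffeomorphism and $\partial_t\Phi\to\bar u$, exponentially fast in every $C^j(\overline\Omega)$.
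\end{enumerate}
\end{theorem}

\begin{rem}
Theorem \ref{thm:main} covers positive densities that decay at infinity, compactly supported bumps, patches, and several colliding flocks. In view of \cite{AC}, smoothness across the vacuum set cannot be expected in this generality.
\end{rem}

\section{History of the Problem and Related Results}

\subsection{Alignment without vacuum}
For bounded kernels, global regularity is decided by a threshold condition on the data \cite{CCTT}. Do, Kiselev, Ryzhik and Tan \cite{DKRT} and Shvydkoy and Tadmor \cite{ST} showed that the threshold disappears for the kernel in \eqref{EA}. Exponential flocking on the torus is also proved in \cite{ST}, and more general kernels are treated in \cite{MTX}. All of these works need a positive lower bound on the density, which makes the velocity equation uniformly parabolic. In that setting, H\"older estimates for nonlocal equations already play a role in \cite{ST}.

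\subsection{Alignment with vacuum}
Tan \cite{Tan} showed that vacuum can destroy uniform $C^1$ control, and Arnaiz and Castro \cite{AC} obtained finite time singularities for every $\al\in(0,2)$. The existence results that we know concern weak solutions. Fabisiak and Peszek \cite{FP} obtain them from particle systems for a range of exponents. The closest work to ours is that of Cygan and Karch \cite{CK}. They construct global weak solutions on the line for $\al\in(0,1)$ and bounded integrable densities, with the initial velocity restricted by certain inequalities. Their densities may be rougher than ours. Theorem \ref{thm:main} allows every $\al$ and every bounded smooth velocity, and it gives regularity.

\subsection{The first order reduction}
The integration leading to \eqref{Xeq} is known. It is the Lagrangian form of the conservation law in \cite{CCTT}. It was used for particles in \cite{HKPZ}, and for locally integrable kernels by Leslie and Tan \cite{LT}, who read off cluster formation from the analogue of $\Psi$. For constant $\psi$ one obtains the porous medium equation with fractional pressure \cite{BKM,CV}, and our weight $w$ is its self-similar profile.

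\subsection{Free boundaries and integro-differential equations}
Chang-Lara, Guillen and Schwab \cite{CGS} recast Hele-Shaw type flows as nonlocal parabolic equations with the global comparison property. In \cite{AS}, kernel bounds for these equations were turned into a gain of regularity. Our operator is explicit, so we do not need their min-max representation. On the other hand, it degenerates at $\pm1$, so we have to prove the H\"older estimate ourselves. For this we adapt the growth lemma of Silvestre \cite{Si}. We also borrow the idea of the nonlinear maximum principle from \cite{CoV}, and the parameter trick from \cite{An}.

\section{Notation and Conventions}

\begin{itemize}
\item The system is invariant under $(\rho,u)\mapsto(\kappa\rho(x,\kappa t),\kappa u(x,\kappa t))$, so we assume $\int\rho_0=\mu(I)$.
\item $[f]=f(y)-f(z)$, and $\iint$ is integration over $\{z<y\}$ against $d\mu(z)d\mu(y)$.
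\item $P(X,y)=\int_{-1}^y\int_y^1(X(z')-X(z))^{-\al}\,d\mu(z')d\mu(z)$.
\item $F^\circ(y)=F(y,y)$ for a function $F$ on $I^2$. Degree means total degree.
\item $E^\beta$ and $\norm\cdot_\beta$ are the spaces and norms of Section \ref{sec:spaces}.
\item $\YY^\beta$ is the Banach space of $f\in C(I\times[0,T])$ with $\sup_t\norm{f(t)}_\beta<\infty$, and $\XX^\beta=\{f\in\YY^{\beta+\al}:\partial_tf\in\YY^\beta\}$.
\item For a solution of \eqref{Xeq} we write $g=\partial_yX$ and $V=\partial_tX$. A \emph{smooth solution} is one that is $C^\infty$ on $I\times[0,\infty)$ and has $g>0$.
\end{itemize}

\section{Background on Gegenbauer Expansions and H\"older Spaces}

\subsection{Gegenbauer expansions}
Let $\mathcal Df(y)=\al\,\pv\int_\R(f(y)-f(z))|y-z|^{-1-\al}dz$. This is a multiple of $(-\Delta)^sf$, and it is the derivative of $\pv\int\sgn(y-z)|y-z|^{-\al}f(z)\,dz$. Let $e_n$ be the Gegenbauer polynomial $C_n^{(s+1/2)}$. Its derivative $e_n'$ is a multiple of $C_{n-1}^{(s+3/2)}$.

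\begin{proposition}[\cite{ABBM,DKK}]\label{prop:eigen}
In $(-1,1)$ we have $\mathcal D(we_n)=\lambda(n)e_n$, where
\[
\lambda(\xi)=\frac{\Gamma(\xi+1+\al)}{\Gamma(1+\al)\Gamma(\xi+1)}.
\]
\end{proposition}

The function $\lambda$ is strictly increasing on $[0,\infty)$ and comparable to $(1+\xi)^\al$, and $|\lambda^{(j)}(\xi)|\le C_j(1+\xi)^{\al-j}$.

\begin{lemma}\label{lem:mult}
Let $\sum f_n$ be the expansion of $f\in C(I)$ in the polynomials $C_n^{(\ell)}$, where $0<\ell\le5/2$. If $b\in C^7([0,\infty))$ is supported in $[0,4]$ and $R\ge1$, then
$\norm{\sum b(n/R)f_n}_\infty\le C\norm b_{C^7}\norm f_\infty$.
\end{lemma}

\begin{proof}
By Kogbetliantz's theorem (see \cite{As}), the Ces\`aro means of order at least $2\ell+1$ are positive operators. Hence the means $\sigma_nf$ of order $6$ satisfy $\norm{\sigma_nf}_\infty\le\norm f_\infty$. Seven summations by parts turn the sum into $\sum_n\binom{n+6}6\beta_n\sigma_nf$, where $\beta_n$ is a seventh difference of $b(n/R)$. Finally, $|\beta_n|\le R^{-7}\norm b_{C^7}$, and $\beta_n=0$ for $n>4R$.
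\end{proof}

Fix a smooth $b_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $j\ge1$ let $b_j(\xi)=b_0(2^{-j}\xi)-b_0(2^{1-j}\xi)$. We denote by $\Pi_j$ the multiplier $b_j(n)$ for the expansion with $\ell=s+3/2$.

\subsection{H\"older spaces}\label{sec:spaces}
For $\beta>0$ and $F$ defined on $I$ or $I^2$, let $\norm F_\beta$ be the H\"older--Zygmund norm ($B^\beta_{\infty,\infty}$) of the periodic function $F(\cos\theta)$ or $F(\cos\theta_1,\cos\theta_2)$. Let $E^\beta$ be the corresponding space. It contains the smooth functions, and for $\beta<1$ it is the H\"older space of the distance $d$. We freely use interpolation and the standard estimates \cite[Chapter 2]{BCD}
\[
\norm{FG}_\beta\le C(\norm F_\infty\norm G_\beta+\norm F_\beta\norm G_\infty),\qquad
\norm{\Theta(F)}_\beta\le C(\norm F_\infty)\norm\Theta_{C^j}(1+\norm F_\beta),
\]
where $j$ depends on $\beta$ and $F$ may be vector valued in the second estimate.

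Even trigonometric polynomials are polynomials in the cosine. The Littlewood--Paley decomposition therefore reads
\begin{equation}\label{LP}
F=\sum_{j\ge0}F_j,\qquad\deg F_j\le C2^j,\qquad\norm{F_j}_\infty\le C_\beta2^{-j\beta}\norm F_\beta\quad\text{for all }\beta>0.
\end{equation}
Conversely, if $\deg F_j\le C2^j$ and $\norm{F_j}_\infty\le2^{-j\beta}$, then $\norm{\sum F_j}_\beta\le C$. This has three consequences.
\begin{itemize}
\item The map $g\mapsto Q_g$ and integration in $y$ are bounded for $\norm\cdot_\beta$.
\item By Markov's inequality, \eqref{LP} converges in $C^j$ if $F\in E^\beta$ with $\beta>2j$. In particular $E^5\subset C^2$.
\item By Lemma \ref{lem:mult}, $\norm f_\beta$ is comparable to $\sup_j2^{j\beta}\norm{\Pi_jf}_\infty$.
\end{itemize}

We also need cutoffs. Given $y_0=\cos\theta_0$ and $r\le1$, take an even periodic bump $\chi$ at scale $r$ and set $\eta(\cos\theta)=1-(1-\chi(\theta-\theta_0))(1-\chi(\theta+\theta_0))$. This gives $\eta\in C^\infty(I)$ with
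\begin{equation}\label{cutoff}
0\le\eta\le1,\qquad\eta=1\text{ on }B_{r/4}(y_0),\qquad\eta=0\text{ off }B_{r/2}(y_0),\qquad\norm\eta_\beta\le C_\beta r^{-\beta}.
\end{equation}

\section{Proof of Theorem \ref{thm:structure}}

\subsection{The linear operators}
For $F$ on $I^2$, define
\[
\cS F(y)=\pv\int_I\frac{\sgn(y-z)}{|y-z|^\al}F(y,z)\,d\mu(z),\qquad
\cT F(y)=\al\,\pv\int_I\frac{F(y,z)-F^\circ(y)}{|y-z|^{1+\al}}\,d\mu(z).
\]
Thus $H(X)=\cS(Q_g^{-\al})$ and $Lg=\cT Q_g$. Since $w\in C^s(\R)$ and $s>\al-1$, the truncated integrals converge uniformly on $I$, and the operators $\cS:C^1(I^2)\to C(I)$ and $\cT:C^2(I^2)\to C(I)$ are bounded. Both commute with multiplication by functions of $y$.

If $f$ has one variable, $\cT f$ means $\cT$ applied to $f(z)$. Since $\mathcal Dw=1$, we have $\partial_y\cS f=\mathcal D(wf)=f-\cT f$. It follows that
\begin{equation}\label{ident}
\cT e_n=(1-\lambda(n))e_n,\qquad\al\cS F=\cT((y-z)F),\qquad\partial_y\cS F=\cS(\partial_yF)+F^\circ-\cT F .
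\end{equation}
The last identity holds for $F=y^jf(z)$, and hence for $F\in C^2(I^2)$ by density.

Apply \eqref{ident} to $F=Q_{f'}$, using $(y-z)Q_{f'}=f(y)-f(z)$ and
\begin{equation}\label{dQ}
(y-z)\partial_yQ_g=g(y)-Q_g .
\end{equation}
The result is $(1+\al)Lf'=\al f'+(\cT f)'$. Therefore
\begin{equation}\label{Leigen}
LC_n^{(s+3/2)}=-\nu(n)C_n^{(s+3/2)},\qquad\nu(\xi)=\frac{\lambda(\xi+1)}{\lambda(1)}-1 .
\end{equation}
Finally, we introduce the bilinear form
\[
\cB(F,G)=\cT(FG)-F^\circ\cT G-G^\circ\cT F=\al\int_I\frac{(F-F^\circ)(G-G^\circ)}{|y-z|^{1+\al}}\,d\mu(z).
\]

\begin{lemma}\label{lem:ops}
Let $\beta>0$ and $0<\gam<s$. For functions in $E^5$,
\begin{gather}
\norm{\cT F}_\beta\le C\norm F_{\beta+\al},\qquad\norm{Lf}_\beta\le C\norm f_{\beta+\al},\label{Tbound}\\
\norm{\cB(F,G)}_\beta\le C\big(\norm F_\gam\norm G_{\beta+\al-\gam}+\norm G_\gam\norm F_{\beta+\al-\gam}\big),\label{Bbound}\\
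\norm{L(\chi f)-\chi Lf}_\beta\le C\norm\chi_{\beta+\al}\norm f_{\beta+\al-\gam},\label{comm}\\
\norm{e^{tL}\Pi_jf}_\infty\le Ce^{-ct2^{j\al}}\norm{\Pi_jf}_\infty\qquad(j\ge1,\ t\ge0).\label{decay}
\end{gather}
Moreover, the cutoff in \eqref{cutoff} satisfies $\norm{L\eta}_\infty\le Cr^{-\al}$.
\end{lemma}

\begin{proof}
By \eqref{ident}, $\cT$ does not raise the degree of a polynomial. Apply Lemma \ref{lem:mult} with $\ell=s+1/2$ to the multipliers $(1-\lambda)b_j$ and sum over $j$. For a polynomial of degree at most $n$, where $n\ge1$, we get
\begin{equation}\label{bern}
\norm{\cT F}_\infty\le Cn^\al\norm F_\infty .
\end{equation}
This is obtained first for functions of $z$, and then in general by freezing $y$. The operator $L$ inherits both properties. With \eqref{LP} this proves \eqref{Tbound}, and also
$\norm{L\eta}_\infty\le C\sum_j2^{j\al}\min\{1,(2^jr)^{-2}\}\le Cr^{-\al}$.

By the Cauchy--Schwarz inequality and \eqref{bern},
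\[
|\cB(F_i,G_j)|\le\cB(F_i,F_i)^{1/2}\cB(G_j,G_j)^{1/2}\le C2^{s(i+j)}\norm{F_i}_\infty\norm{G_j}_\infty .
\]
Since $\gam<s$, the polynomial $\sum_{i\le j}\cB(F_i,G_j)$ is bounded by $C2^{-j\beta}\norm F_\gam\norm G_{\beta+\al-\gam}$, and its degree is at most $C2^j$. The terms with $i>j$ are symmetric, so \eqref{Bbound} follows. The form $L(\chi f)-\chi Lf-fL\chi$ is also pointwise positive semidefinite, and the same argument gives \eqref{comm}.

For \eqref{decay}, apply Lemma \ref{lem:mult} with $R=2^j$ to $\tilde b(\xi)e^{-t\nu(2^j\xi)}$. Here $\tilde b$ equals $1$ on $[1/2,2]$ and is supported in $[1/4,4]$, where $\nu(2^j\xi)\ge c2^{j\al}$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Write $Q=Q_g$ and $F=Q^{-\al}$. By \eqref{dQ}, $(y-z)\partial_yF=\al(F-g(y)Q^{-1-\al})$. So \eqref{ident} gives
\begin{equation}\label{N2}
\partial_yH(X)=g^{-\al}-g\,\cT(Q^{-1-\al}),
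\end{equation}
which is (i). The function $q\mapsto q^{-1-\al}$ is convex. Its tangent line inequality and Jensen's inequality give
\[
p(y)-(1+\al)g(y)^{-2-\al}(Q-g(y))\le Q^{-1-\al}\le Q_p,
\]
with equality at $z=y$. Applying $\cT$ proves (ii).

For (iii), Tonelli's theorem, applied to the positive and negative parts of $f$, gives the representation with
\[
k(y,z)=\al\int_{\{z'\in I:\ z\text{ lies between }y\text{ and }z'\}}|y-z'|^{-2-\al}\,d\mu(z').
\]
If $y\in B$ and $z\in B'$, the domain of integration contains an outer third of $B$. As $w$ is concave on $I$, that third has $\mu$-measure at least $|B|\sup_Bw/18$. Also $|B|\le2r\sup_B\sqrt{1-y^2}$, so $|B|^\al\le Cr^\al\sup_Bw$. This proves the lower bound. The integral in \eqref{kernel} is at most $L(1-\eta)(y_0)\le Cr^{-\al}$.
\end{proof}

We record two more formulas for $N$. By Taylor's theorem, there is a smooth function $\Xi$ on $(0,\infty)^2$, vanishing on the diagonal, such that
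$-g(Q^{-1-\al}-g^{-1-\al})=(Q-g)(a+\Xi(g,Q))$. Hence
\begin{equation}\label{quasi}
N(g)=aLg+g^{-\al}+\cB\big(Q_g,\Xi(g(y),Q_g)\big).
\end{equation}
Next, let $g$ and $\tilde g$ be positive, with $g=\tilde g\ge\Lam^{-1}$ on an interval $J\subset I$. Let $X$ and $\tilde X$ be primitives that agree on $J$. At points of $J$ at Euclidean distance at least $\delta$ from $I\setminus J$,
\begin{equation}\label{local}
N(g)=N(\tilde g)+\tilde g\,\Theta(\tilde X),\qquad\text{where }\norm{\Theta^{(j)}}_{L^\infty(\R)}\le C_j(\Lam/\delta)^{1+\al+j}.
\end{equation}
Indeed, by \eqref{N2} we may take $\Theta(x)=\int_{I\setminus J}\big(\phi(x-\tilde X(z))-\phi(x-X(z))\big)d\mu(z)$, where $\phi$ is $\al|x|^{-1-\al}$ smoothly cut off inside $|x|<\delta/\Lam$.

\section{Regularity Estimates for the Derivative of the Flow}

By Theorem \ref{thm:structure}, the function $g=\partial_yX$ solves
\begin{equation}\label{geq}
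\partial_tg=\psi'+N(g).
\end{equation}
We show that $g$ is as smooth as the data wherever it is bounded above and away from zero.

\subsection{The Krylov--Safonov estimate}

\begin{proposition}\label{prop:KS}
Let $g$ be continuous on $I\times[t_0-1,t_0]$, of class $C^2$ in $y$ and left differentiable in $t$, with $\Lam^{-1}\le g\le\Lam$. Suppose that $r_0\le1$ and $|\partial_tg-N(g)|\le A$ in $B_{r_0}(y_0)\times(t_0-1,t_0]$. Then
\[
|g(y,t_0)-g(y_0,t_0)|\le C(1+A)\big(d(y,y_0)/r_0\big)^\gam,
\]
where $C$ and $\gam\in(0,s)$ depend only on $\al$ and $\Lam$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:structure}(ii), both $f=g$ and $f=p$ satisfy, in the given cylinder,
\begin{equation}\label{sub}
\partial_tf\le aLf+C_0(1+A).
\end{equation}
Fix $\vartheta\le1/4$ with $\vartheta^\al\le1/2$. For small $\tau$ and $\gam$, to be chosen in this order, put
\[
r_n=\vartheta^nr_0,\qquad D_n=B_{r_n}(y_0)\times[t_0-\tau r_n^\al,t_0],\qquad\omega_n=\big(\Lam+C_0(1+A)/\tau\big)\vartheta^{\gam n}.
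\]
It suffices to prove $\osc_{D_n}g\le\omega_n$ for all $n$. This is clear for $n=0$. Assume it up to $n$. We may suppose that $\osc_{D_n}g>\omega_{n+1}$. Write $r=r_n$, $B=B_r(y_0)$ and $t_1=t_0-\tau r^\al$.

\underline{Step 1:} normalization. Compare $g$ with the midpoint of its range over $D_n$. If $g$ is at most this value on half of $B'\times[t_1,t_1+\tau r^\al/2]$, let $f=g$. Otherwise let $f=p$. Set $v=(\sup_{D_n}f-f)/\omega_n$. The map $g\mapsto p$ is decreasing and bi-Lipschitz, so in either case $v\ge c$ on half of that set. In $D_n$ we have $v\ge0$ and, by \eqref{sub}, $\partial_tv\ge aLv-\tau r^{-\al}$.

For $t\in[t_1,t_0]$ and $1\le j\le n+1$, the induction hypothesis gives $v\ge-C(\vartheta^{-\gam j}-\vartheta^\gam)$ on $B_{r_{n-j}}(y_0)$, where $B_{r_{-1}}(y_0)$ stands for $I$. By \eqref{kernel}, for $y\in B_{r/2}(y_0)$,
\begin{equation}\label{tail}
\int_{I\setminus B}v^-(z,t)k(y,z)\,dz\le Cr^{-\al}\sum_{j\ge1}(\vartheta^{-\gam j}-\vartheta^\gam)\vartheta^{\al(j-1)}\le\tau r^{-\al},
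\end{equation}
provided $\gam$ is small in terms of $\tau$.

\underline{Step 2:} a barrier. With $\eta$ from \eqref{cutoff}, and constants $c_1\le1$ and $K$ to be fixed, let
\begin{gather*}
\sigma(t)=\frac1{|B|}\int_{B'}\min\{v,1\}\,dz,\qquad h(t)=\frac{c_1}{r^\al}\int_{t_1}^t\sigma\,dt'\le\tau,\\
\phi=h(t)\eta(y)-K\tau\big(\tau+(t-t_1)r^{-\al}\big).
\end{gather*}
We claim that $v>\phi$ in $D_n$. If not, let $(y,t)$ be a first contact point. Then $t>t_1$ and $y\in B_{r/2}(y_0)$. At time $t$ we have $v-\phi\ge0$ in $B$ and $v-\phi\ge-v^-$ outside $B$. By \eqref{kernel}, \eqref{tail} and Lemma \ref{lem:ops},
\[
Lv(y)=L(v-\phi)(y)+hL\eta(y)\ge r^{-\al}\big(c(\sigma-h)-\tau-Ch\big).
\]
So $\partial_tv\ge r^{-\al}(c'\sigma-C'\tau)$ at $(y,t)$, where $c'\le1$ and $C'$ depend only on $\al$ and $\Lam$. On the other hand, $\partial_tv\le\partial_t\phi\le r^{-\al}(c_1\sigma-K\tau)$ there. This is impossible for $c_1=c'$ and $K=C'+1$.

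\underline{Step 3:} conclusion. By Step 1, $h(t)\ge c_2\tau$ for $t\ge t_1+\tau r^\al/2$. Thus $v\ge c_2\tau-2K\tau^2\ge c_2\tau/2$ in $D_{n+1}$ if $\tau$ is small. Hence $\osc_{D_{n+1}}g\le(1-c\tau)\omega_n\le\omega_{n+1}$ if $\gam$ is small.
\end{proof}

\subsection{Higher regularity}

\begin{lemma}\label{lem:schauder}
Let $\beta\ge5$ and $0<\gam<s$. Let $a\in\YY^\beta$ satisfy $\Lam^{-1}\le a\le\Lam$ and $\sup_t\norm a_\gam\le A$, with $A\ge1$. If $f\in\XX^\beta$ and $F=\partial_tf-aLf$, then $\sup_t\norm f_{\beta+\al}\le CA^CM$, where
\[
M=\norm{f(0)}_{\beta+\al}+\sup_t\big(\norm F_\beta+\norm a_\beta\norm{Lf}_\infty+\norm f_\infty\big)
\]
and $C$ depends only on $\al,\beta,\gam,\Lam$.
\end{lemma}

\begin{proof}
Suppose first that $a=a(t)$. Duhamel's formula and \eqref{decay} give, for $j\ge1$,
\[
\norm{\Pi_jf(t)}_\infty\le C\norm{\Pi_jf(0)}_\infty+C2^{-j\al}\sup_t\norm{\Pi_jF}_\infty .
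\]
Hence $\sup_t\norm f_{\beta+\al}\le C\big(\norm{f(0)}_{\beta+\al}+\sup_t(\norm F_\beta+\norm f_\infty)\big)$.

In general, use \eqref{cutoff} to build a partition of unity $\chi_i$ subordinate to balls $B_\delta(y_i)$ of bounded overlap. Then
\[
\norm f_{\beta+\al}\le C\max_i\norm{\chi_if}_{\beta+\al}+C\delta^{-C}\norm f_\infty .
\]
Indeed, the norm can be computed with finite differences in $\theta$, and a difference of step less than $\delta$ involves boundedly many $\chi_i$. With $a_i(t)=a(y_i,t)$,
\[
(\partial_t-a_iL)(\chi_if)=\chi_iF+\chi_i(a-a_i)Lf-a_i\big(L(\chi_if)-\chi_iLf\big).
\]
Since $|\chi_i(a-a_i)|\le CA\delta^\gam$, the first case and \eqref{comm} yield
\[
\sup_t\norm f_{\beta+\al}\le CA\delta^\gam\sup_t\norm f_{\beta+\al}+C\delta^{-C}\big(M+\sup_t\norm f_{\beta+\al-\gam}\big).
\]
Choose $\delta$ with $CA\delta^\gam=1/2$, and absorb the last term by interpolation.
\end{proof}

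\begin{proposition}\label{prop:higher}
Let $\beta\ge5$, and let $g\in\XX^\beta$ be a positive solution of \eqref{geq} with $\psi$ and $g(0)$ smooth. Suppose $\Lam^{-1}\le g\le\Lam$ on $J\times[0,T]$ for an interval $J\subset I$. Let $\chi\in C^\infty(I)$ be supported at positive distance from $I\setminus J$; the case $J=I$, $\chi=1$ is allowed. Then
\[
\sup_t\norm{\chi g}_{\beta+\al}\le C.
\]
The constant depends only on $\al,\beta,\Lam,J,\chi$ and on bounds in $J$ for finitely many derivatives of $\psi'$ and $g(0)$. It does not depend on $T$.
\end{proposition}

\begin{proof}
Let $J_0$ be the convex hull of the support of $\chi$. Choose $\delta\le1$ so that the Euclidean $4\delta$-neighborhood of $J_0$ in $I$ lies in $J$. Let $J_n$ be its $(1-2^{-n})\delta$-neighborhood, for $n\le\infty$. All cutoffs below take values in $[0,1]$.

Take a cutoff $\chi_*$ supported in $J$ and equal to $1$ on the $3\delta$-neighborhood, and set $g_*=1+\chi_*(g-1)$. By \eqref{local}, $|\partial_tg_*-N(g_*)|\le C$ on the $2\delta$-neighborhood. This remains true when we extend $g_*$ by $g_*(0)$ to negative times. As $|y-z|\le d(y,z)$, Proposition \ref{prop:KS} with $r_0=\delta$ gives
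\[
|g(y,t)-g(z,t)|\le Cd(y,z)^\gam\qquad\text{for }y,z\in J_\infty .
\]

Now take cutoffs $\chi_n$ equal to $1$ on $J_{2n}$ and supported in $J_{2n+1}$, with $\norm{\chi_n}_{C^j}\le C_j^{n+1}$. Set
\[
g_n=1+\chi_n(g-1),\qquad A_n=\sup_t\norm{g_n}_{\beta+\al}.
\]
We write $\lesssim$ for an inequality that holds up to a factor $C^{n+1}$. Let $G=g_{n+1}$ and $a=(1+\al)G^{-1-\al}$, so that $\norm G_\gam+\norm a_\gam\lesssim1$. By \eqref{quasi} and \eqref{local}, the function $f=g_n-1=\chi_n(G-1)$ solves $\partial_tf-aLf=F$ with
\[
F=\chi_n\Big(\psi'+G^{-\al}+\cB\big(Q_G,\Xi(G,Q_G)\big)+G\,\Theta(\tilde X)\Big)-a\big(Lf-\chi_nL(G-1)\big),
\]
where $\tilde X$ is the primitive of $G$ that vanishes at $0$. Lemma \ref{lem:ops} gives
\[
\norm F_\beta+\norm a_\beta\norm{Lf}_\infty\lesssim\norm G_{\beta+\al-\gam}+\norm G_\beta\norm G_{\al+\gam/2}.
\]
By interpolation, the last product is at most $C\norm G_\gam\norm G_{\beta+\al-\gam/2}$. Hence the right side is $\lesssim A_{n+1}^\kappa$, where $\kappa=1-\frac{\gam}{2(\beta+\al)}<1$.

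Since $A_{n+1}\ge c$, Lemma \ref{lem:schauder} now gives $A_n\le C^{n+1}A_{n+1}^\kappa$. Because $g\in\XX^\beta$, the sequence $A_n$ grows at most exponentially, so $A_n^{\kappa^n}\to1$. Iterating, we obtain $A_0\le C^{\sum(n+1)\kappa^n}$. Finally, $\chi g=\chi g_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:boundary}}

\subsection{Smooth solutions}

\begin{proposition}\label{prop:exist}
Let $\psi,X_0\in C^\infty(I)$ with $X_0'>0$. Then \eqref{Xeq} has a unique smooth solution with $X(0)=X_0$, and it is real analytic in $t>0$.
\end{proposition}

\begin{proof}
Fix $T$ and $\beta\ge5$. A positive solution $g\in\XX^\beta$ of \eqref{geq} with $g(0)=X_0'$ gives a solution $X=X_0+\int_0^t(\psi+\cS(Q_g^{-\al}))$ of \eqref{Xeq}, with $\partial_yX=g$. The operator $H$ ignores additive constants, and it has the global comparison property: if $X\le Y$ and $X(y)=Y(y)$, then $H(X,y)\le H(Y,y)$. So $\max(X-Y)$ is nonincreasing for two solutions, which proves uniqueness.

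By \eqref{N}, $N(g)\ge g^{-\al}$ at a minimum of $g$ and $N(g)\le g^{-\al}$ at a maximum. Therefore
\begin{equation}\label{globalbounds}
\min\{\min X_0',\norm{\psi'}_\infty^{-1/\al}\}\le g\le C(1+t).
\end{equation}
Proposition \ref{prop:higher} then bounds $g$ in $\XX^\beta$.

By \eqref{N2}, \eqref{Tbound} and the binomial series, $N$ is an analytic map from the positive functions in $\YY^{\beta+\al}$ to $\YY^\beta$. With $Q=Q_g$, its derivative is
\begin{align*}
N'(g)f=aLf&-f\big(\al g^{-1-\al}+\cT(Q^{-1-\al})\big)\\
&+(1+\al)g\big(f\,\cT(Q^{-2-\al})+\cB(Q^{-2-\al},Q_f)\big).
\end{align*}
Thus $\norm{N'(g)f-aLf}_\beta\le C(g)\norm f_{\beta+\al-\gam}$. Let $0\le\sigma\le1$ and $F=\partial_tf-(1-\sigma)Lf-\sigma N'(g)f$. Lemma \ref{lem:schauder} and interpolation give
\[
\sup_{t'\le t}\norm f_{\beta+\al}\le C\Big(\norm{f(0)}_{\beta+\al}+\sup_{t'\le t}\big(\norm F_\beta+\norm f_\infty\big)\Big).
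\]
We also have $\norm{f(t)}_\infty\le\norm{f(0)}_\infty+C\int_0^t(\norm f_{\beta+\al}+\norm F_\beta)$, so Gronwall's inequality removes the last term. For $\sigma=0$ the Cauchy problem is solvable, by Duhamel's formula on each block $\Pi_j$. By the method of continuity, $f\mapsto(\partial_tf-N'(g)f,f(0))$ is an isomorphism from $\XX^\beta$ onto $\YY^\beta\times E^{\beta+\al}$.

Now consider the set of $\sigma\in[0,1]$ for which \eqref{geq}, with forcing $\sigma\psi'$ and initial value $1+\sigma(X_0'-1)$, has a positive solution in $\XX^\beta$. It contains $0$, where $g^{1+\al}=1+(1+\al)t$. It is open by the implicit function theorem. It is closed by the a priori bounds, the Arzel\`a--Ascoli theorem and interpolation. So it contains $1$. As $T$ and $\beta$ are arbitrary, the solution is global and smooth in $y$, and the equation then gives smoothness in $t$.

Finally, for $\sigma$ near $1$, the implicit function theorem gives a solution of $\partial_tg=\sigma(\psi'+N(g))$, $g(0)=X_0'$, that is analytic in $\sigma$. By uniqueness it equals $g(\sigma t)$. Hence $g$ and $X$ are analytic in $t>0$.
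\end{proof}

Differentiating \eqref{Xeq} in time, we find that a smooth solution satisfies
\begin{equation}\label{Veq}
\partial_tV(y)=-\al\cS\big(Q_g^{-1-\al}Q_{\partial_yV}\big)=\al\,\pv\int_I\frac{V(z)-V(y)}{|X(y)-X(z)|^{1+\al}}\,d\mu(z).
\end{equation}
In particular, $\norm{V(t)}_\infty$ is nonincreasing. The truncated integrals converge uniformly, so we may symmetrize them. For $\varphi\in C^1(I)$ this gives
\begin{gather}
\int\partial_tV\,\varphi\,d\mu=-\al\iint\frac{[V][\varphi]}{[X]^{1+\al}},\qquad
\int(V-\psi)\varphi\,d\mu=\iint\frac{[\varphi]}{[X]^\al},\label{weak}\\
\int_{-1}^yV\,d\mu+P(X,y)=\int_{-1}^y\psi\,d\mu .\label{momentum}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:boundary}(i)]
Let $X_0$ be the increasing map that pushes $\mu$ to $\rho_0$. Near $x_-$, the function $(\int_{x_-}^x\rho_0)^{1/(1+s)}$ is smooth with positive derivative. The analogous statements hold at $x_+$ and for $w$. So $X_0$ is a smooth diffeomorphism of $I$ onto $\overline\Omega$.

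Apply Proposition \ref{prop:exist} with $\psi=u_0\circ X_0-H(X_0)$, and let $\Phi=X\circ X_0^{-1}$. Then \eqref{Veq} is the velocity equation in \eqref{EA}, because symmetric truncations at scale $\delta$ in $y$ and in $x$ differ by $O(\delta^{2-\al})$. Definition \ref{def:sol}(iii) follows from \eqref{weak} with $\varphi=\zeta(X,t)$. That this is the only regular solution is shown in Section \ref{sec:unique}.
\end{proof}

\subsection{Flocking}

\begin{proof}[Proof of Theorem \ref{thm:boundary}(ii)]
Momentum is conserved, so after a Galilean transformation $\int V\,d\mu=\int X\,d\mu=0$. We regard $\Psi$ and $m$ as functions of $y$. By \eqref{momentum} at $t=0$, $\Psi(y)=\int_{-1}^y\psi\,d\mu$.

If the diameter stays bounded, then $X$ is bounded and $P(X,y)\ge cm(y)$. By \eqref{momentum}, $\frac d{dt}\int_{-1}^yX\,d\mu\le\Psi(y)-cm(y)$ for all $t$. This forces $\Psi\ge cm$.

Conversely, suppose $\Psi\ge\kappa m$ with $\kappa>0$. Then $\psi(1)\le-\kappa$ and $\psi(-1)\ge\kappa$. Let $W'(\xi)=-\xi^{-\al}$. By \eqref{weak},
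\[
\frac d{dt}\Big(\iint W([X])+\int_I\Psi g\,dy\Big)=-\int V^2d\mu\le0 .
\]
We have $\int\Psi g\,dy\ge c\iint[X]$ and $W(\xi)\ge-c\xi/2-C$. So $\int|X|\,d\mu\le C$, and by monotonicity $|X(y,t)|\le C/m(y)$. At the right edge,
\[
\partial_tX(1,t)=\psi(1)+\int_I(X(1,t)-X(z,t))^{-\al}d\mu(z).
\]
By the lower bound in \eqref{globalbounds}, the region $z>1-\delta$ contributes at most $C\delta^{1-s}$, which is less than $\kappa/3$ for a fixed small $\delta$. The rest contributes at most $\kappa/3$ once $X(1,t)$ is large. Hence $X(1,t)$ is bounded above. The left edge is symmetric, so the diameter is bounded by some $\ell$.

At a maximum point $y$ of $g$, the integrand in \eqref{N} is nonpositive, and $Q_g\le2\ell$ for $|z-y|\ge1/2$. So $N(g)\le g^{-\al}-cg$ there if $g\ge4\ell$. Thus $g$ is bounded above and away from zero, uniformly in time. By Proposition \ref{prop:higher}, $X$ and $V$ are uniformly bounded in every $C^j(I)$. Finally, \eqref{weak} gives $\frac d{dt}\int V^2d\mu\le-c\int V^2d\mu$. Since $1/w\in L^1(I)$, $V$ decays exponentially in $L^1(I)$, and then in every $C^j(I)$ by interpolation. Integrating in time finishes the proof.
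\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Local bounds on the density}
For general data, the bounds \eqref{globalbounds} are lost in the approximation. The next lemma replaces them with bounds that see the rest of the flock through a single number.

\begin{lemma}\label{lem:bounds}
Let $X$ be a smooth solution with $\norm{V(0)}_\infty+\sup_IP(X(0),\cdot)\le K$. For all $t$ and $z<y$,
\begin{equation}\label{sep}
[X]\ge c(\al,K)\,\mu([z,y])^{2/\al}.
\end{equation}
If $J=[y_1,y_2]\subset(-1,1)$ and $\xi(y)=(y-y_1)(y_2-y)$, then in the interior of $J$,
\begin{equation}\label{locbounds}
\kappa\,\xi^{2/\al}\le g\le\Lam(1+t)\,\xi^{-1}.
\end{equation}
Here $\kappa,\Lam>0$ depend only on $\al,K,J$ and on bounds in $J$ for $|\psi'|$, $g(0)$ and $1/g(0)$.
\end{lemma}

\begin{proof}
By \eqref{momentum} and the maximum principle for $V$, we have $P(X(t),\cdot)\le CK$. At the point that bisects the mass of $[z,y]$, we have $P\ge\frac14\mu([z,y])^2[X]^{-\al}$. This proves \eqref{sep}.

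Let $\omega$ be $\xi^{2/\al}$ or $\xi^{-1}$. Fix $y$ in the interior of $J$, and let $r=\varepsilon\xi(y)$ with $\varepsilon\le1/8$. For $|z-y|\le2r$ we have $z\in J$, and $\xi(z)$ is comparable to $\xi(y)\le1$. In this range the function $R(z)=1-(\omega(y)/Q_\omega(y,z))^{1+\al}$ satisfies $R(y)=0$ and $|(Rw)''|\le C\xi(y)^{-2}$. Hence
\begin{equation}\label{near}
\Big|\pv\int_{|z-y|<r}\frac{R(z)}{|y-z|^{1+\al}}\,d\mu(z)\Big|\le C\varepsilon^2r^{-\al}.
\end{equation}
Choose $\kappa$ and $\Lam$ so that \eqref{locbounds} is strict at $t=0$. If one of the inequalities fails, there is a first contact at some $(y,t)$ with $y$ in the interior of $J$.

Suppose the contact is with the upper barrier, and take $\varepsilon=1/8$. The numerator in \eqref{N} is at most $R(z)$ for $|z-y|<r$, and at most $1$ elsewhere. So $N(g)\le C(g\xi)^{-\al}\le C\Lam^{-\al}$. But $\partial_tg\ge\Lam$ at the contact, which contradicts \eqref{geq} for large $\Lam$.

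Suppose the contact is with the lower barrier. Now the numerator is at least $R(z)$ for $|z-y|<r$. For $|z-y|\ge r$, \eqref{sep} gives $Q_g(y,z)\ge cr^{2/\al}\ge2g(y)$, provided $2\kappa\le c\varepsilon^{2/\al}$. So the numerator is at least $1/2$ there, and this region contributes at least $cr^{-\al}$. By \eqref{near}, the integral in \eqref{N} is nonnegative for a fixed small $\varepsilon$. Then $N(g)\ge g^{-\al}\ge\kappa^{-\al}$. But $\partial_tg\le0$ at the contact, which contradicts \eqref{geq} for small $\kappa$.
\end{proof}

\subsection{Existence}
Define $X_0(y)=x$ whenever $x\in\Omega$ and $\mu([-1,y])=\int_{-\infty}^x\rho_0$. This is an increasing diffeomorphism from an open set $O\subset(-1,1)$ of full measure onto $\Omega$. We extend it monotonically to $(-1,1)$, and set $V_0=u_0\circ X_0$ on $O$. Note that $[X_0]\ge\mu([z,y])/\norm{\rho_0}_\infty$.

Continue $X_0$ affinely outside $[-1+1/n,1-1/n]$, with slope $\max w/\norm{\rho_0}_\infty$, and mollify at a sufficiently small scale. This gives $X_0^n\in C^\infty(I)$ with positive derivative, such that
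\begin{equation}\label{approx}
X_0^n\to X_0\ \text{ in }C^\infty_{\rm loc}(O),\qquad[X_0^n]\ge c\,\mu([z,y]).
\end{equation}
Pairs that enclose mass less than $\delta$ contribute at most $C\delta^{2-\al}$ to $P(X_0^n,y)$, uniformly in $n$ and $y$. The integrand is bounded on the remaining pairs. Consequently
\begin{equation}\label{P0}
P(X_0^n,\cdot)\to P(X_0,\cdot)\text{ uniformly},\qquad P(X_0,\cdot)\in C(I),\qquad P(X_0,\pm1)=0 .
\end{equation}
Let $V_0^n$ be mollifications of $V_0$, and let $\psi^n=V_0^n-H(X_0^n)$. By \eqref{local}, $(\psi^n)'$ is bounded in $C^\infty_{\rm loc}(O)$. Let $X^n$ be the solution from Proposition \ref{prop:exist}, so that $|V^n|\le\norm{u_0}_\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Lemma \ref{lem:bounds} and Proposition \ref{prop:higher} bound $X^n$, $1/g^n$ and all their $y$-derivatives on compact subsets of $O\times[0,\infty)$. By \eqref{geq} and \eqref{local}, the same holds for $V^n$. Split the integral in \eqref{Veq} with a smooth cutoff in $z$ that is supported in $O$ and equals $1$ near $y$. The near part is $\cS$ applied to a uniformly smooth function. In the far part, $V^n(z)$ is bounded and $|X^n(y)-X^n(z)|\ge c$. So $\partial_tV^n$ obeys the same local bounds.

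Along a subsequence, $X^n\to X$ and $V^n\to V=\partial_tX$ locally uniformly in $O\times[0,\infty)$, together with all $y$-derivatives. As $O$ has full measure, the same splitting and dominated convergence show that the limit satisfies \eqref{Veq} in $O$. They also show that the right side of \eqref{Veq} and its $y$-derivatives are continuous. So $\Phi=X\circ X_0^{-1}$ satisfies (i) and (ii) of Definition \ref{def:sol}. The density bounds follow from \eqref{locbounds}, since $\rho\circ X=w/g$.

For Definition \ref{def:sol}(iii), we use the first identity in \eqref{weak} with $\varphi=\zeta(X^n,t)$. Only the double integral needs comment. Its integrand is the product of
\[
[V^n][X^n]^{-(1+\al)/2}\qquad\text{and}\qquad[\zeta(X^n,t)][X^n]^{-(1+\al)/2},
\]
and both factors converge almost everywhere. The first is bounded in $L^2(d\mu\,d\mu\,dt)$, by \eqref{weak} with $\varphi=V^n$, so it converges weakly. The square of the second is bounded if $\al\le1$. If $\al>1$, it is at most $C\mu([z,y])^{2/\al-2}$ by \eqref{sep}, which is integrable because $\al<2$. So the second factor converges strongly in $L^2$, and we may pass to the limit.
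\end{proof}

\subsection{Uniqueness}\label{sec:unique}
Let $\Phi$ be any regular solution, and let $X=\Phi\circ X_0$. If $\varphi'\in C_c^\infty(O)$, then $\varphi\circ X^{-1}$, extended to be locally constant off the flock, is an admissible test function $\zeta$ with $\zeta_t+u\zeta_x=0$. Since $\partial_t[X]^{-\al}=-\al[V][X]^{-1-\al}$, Definition \ref{def:sol}(iii) gives, at each time,
\begin{equation}\label{star}
\int(V-V_0)\varphi\,d\mu+\int_IP(X_0,y)\,d\varphi(y)=\iint[X]^{-\al}[\varphi].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Here $O=(-1,1)$. Let $X$ and $Y$ be two solutions, and let $Z=X-Y$, so that $|Z|\le Ct$. Take $\varphi_n^\pm$ increasing from $0$ to $1$, with derivative in $C_c^\infty(O)$ and supported within $1/n$ of $\pm1$. Put $\chi_n=\varphi_n^--\varphi_n^+$. The choice $\varphi=1$ in \eqref{star} gives $\int(V-V_0)\,d\mu=0$. With \eqref{P0}, this shows that the left side of \eqref{star} tends to zero for $\varphi=\varphi_n^\pm$. Hence
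\[
\varepsilon_n:=\iint\big([X]^{-\al}+[Y]^{-\al}\big)\big|[\chi_n]\big|\to0 .
\]
Subtract the identities \eqref{star} for $X$ and $Y$, with $\varphi=\chi_nZ(\cdot,t)$. We have $[\varphi]=\chi_n(y)[Z]+Z(z)[\chi_n]$ and $([X]^{-\al}-[Y]^{-\al})[Z]\le0$. Therefore $\int\chi_nZ\,\partial_tZ\,d\mu\le Ct\varepsilon_n$. Letting $n\to\infty$ gives $\frac d{dt}\int Z^2d\mu\le0$, so $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
The identity \eqref{virial} says that \eqref{star} holds for $\varphi=X(\cdot,t)$. Each $X^n$ satisfies the corresponding identity, by \eqref{weak}. Since $\Omega$ is bounded, the $X^n(\cdot,t)$ are uniformly bounded. We pass to the limit using \eqref{P0} on the left, and \eqref{sep} with dominated convergence on the right. So the solution constructed above satisfies \eqref{virial}.

Let $X$ and $Y$ be two solutions that satisfy \eqref{virial}. Since $O$ is dense, the finite measure $dY$ is a weak limit of nonnegative functions in $C_c^\infty(O)$. By \eqref{P0} and Fatou's lemma, \eqref{star} holds for $\varphi=Y(\cdot,t)$ with ``$\ge$'' in place of equality. Subtract this from the identity for $\varphi=X(\cdot,t)$. Then exchange $X$ and $Y$ and add. We obtain
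\[
\frac12\frac d{dt}\int(X-Y)^2d\mu\le\iint\big([X]^{-\al}-[Y]^{-\al}\big)\big([X]-[Y]\big)\le0 .\qedhere
\]
\end{proof}

\section{Comments and Questions}

\subsection{The role of the structure theorem}
Writing $N$ as a linear operator with rough coefficients produces a nonsymmetric kernel. For $\al\ge1$, its drift is not controlled by bounds on $g$. In \cite{AS}, the corresponding drift is handled by a cancellation estimate. Here Theorem \ref{thm:structure}(ii) avoids it: $g$ and a decreasing function of $g$ are subsolutions for one fixed operator $L$. This pair of inequalities takes the place of the usual extremal inequalities.

\subsection{An example}
For $\psi=-\kappa y$, the map $X=R(t)y$ is a solution whenever $\dot R=R^{-\al}-\kappa$. The radius converges if $\kappa>0$, grows like $t^{1/(1+\al)}$ if $\kappa=0$, and grows linearly if $\kappa<0$. Here $\Psi$ is a positive multiple of $\kappa(1-y^2)^{1+s}$, in agreement with Theorem \ref{thm:boundary}(ii).

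\subsection{Open questions}
\begin{itemize}
\item We prove boundary regularity only for the vanishing rate $\al/2$. What is the optimal regularity at the edge for other rates, and at a point where two flocks collide?
\item Does every regular solution with bounded $\Omega$ satisfy \eqref{virial}? We have also not addressed uniqueness when $\Omega$ is both unbounded and disconnected.
\item Does an analogue of Theorem \ref{thm:main} hold for unidirectional flocks in higher dimensions?
\end{itemize}

\end{document}
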